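\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Making triangulations 4-connected\\ by pairing separating triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, Jansens, van Renssen, Saumell and Verdonschot proved that $\lfloor(3n-9)/5\rfloor$ edge flips suffice to make a combinatorial triangulation on $n\geq 6$ vertices 4-connected. We give a short, elementary proof of their theorem: we greedily pair triangles that share an edge and use Euler's formula to count those left over. The argument yields the slightly stronger bound $\lfloor(3n-10)/5\rfloor$, which they conjectured. We also show that this bound is attained for every $n\geq 6$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{triangulation} is a simple plane graph in which each face, including the outer one, is bounded by three edges. If $abx$ and $aby$ are the faces on the two sides of an edge $ab$, then \emph{flipping} $ab$ means deleting it and inserting $xy$. The flip is \emph{legal} when $x$ and $y$ are distinct and non-adjacent, and only legal flips may be performed. We work in the combinatorial setting, so edges need not be straight.

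Wagner~\cite{wagner} proved that flips connect any two triangulations on $n$ vertices, up to isomorphism, and Komuro~\cite{komuro} showed that $O(n)$ flips are enough. Mori, Nakamoto and Ota~\cite{mori} obtained the bound $6n-30$ by passing through 4-connected triangulations, which they reach in at most $n-4$ flips. Bose et al.~\cite{bose} reduced the cost of this step to $\lfloor(3n-9)/5\rfloor$. For $n$ divisible by 5 they constructed triangulations that need $(3n-10)/5$ flips, and they conjectured that $\lfloor(3n-10)/5\rfloor$ is the correct bound in general. Their proof is a charging scheme with two invariants, four types of chargeable edges and five cases. It relies on seven lemmas about nested triangles and on a separate analysis of the outer face. The survey~\cite{survey} presents a version of the same scheme.

Several related results have appeared since. Verdonschot~\cite[Corollary~6.3]{thesis} bounded the number of \emph{edge-disjoint} separating triangles by $(3n-10)/5$. Cardinal et al.~\cite{cardinal} showed that 4-connectivity can be reached by flipping at most $\lfloor(2n-7)/3\rfloor$ edges simultaneously. They also showed that $\lfloor(n-3)/2\rfloor$ flips achieve the weaker goal of Hamiltonicity, and deduced that any two triangulations are at most $5n-23$ flips apart. Akitaya et al.~\cite{akitaya} proved that it is NP-hard to compute the fewest flips that make a given triangulation 4-connected. We know of no earlier proof of the theorem of Bose et al.\ that avoids their charging scheme, nor of a proof of their conjecture.

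In Section~\ref{sec:ub}, we prove the bound $\lfloor(3n-10)/5\rfloor$. All counting takes place in the initial triangulation, before any edge is flipped, and it comes down to one inequality (Lemma~\ref{lem:count}). In Section~\ref{sec:lb}, we extend the lower bound of Bose et al.\ to every $n\geq6$. Two routine facts about plane triangles are proved in Section~\ref{sec:lemmas}, and Section~\ref{sec:conclusions} closes with open questions.

We borrow three ingredients. Lemma~\ref{lem:flip} and its proof are due to Mori et al.~\cite{mori} (see also~\cite{survey}). Our tree of triangles is the standard 4-block tree~\cite{kant}, which has been applied to flips in~\cite{cardinal}. Working from the inside out while favouring shared edges is already the strategy of Bose et al.~\cite{bose}. In addition, our pairing rule resembles the classical bottom-up way of splitting the edges of a tree into paths of length two.

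\section{Upper bound}
\label{sec:ub}

Let $T$ be a triangulation on $n\geq6$ vertices. A \emph{triangle} is a cycle of length three, and its \emph{interior} is the open bounded region it encloses. A triangle is \emph{separating} if there are vertices on both of its sides or, equivalently, if it does not bound a face. Besides the Jordan curve theorem, we use two textbook facts: a triangulation on $m$ vertices has $3m-6$ edges, and a triangulation on at least six vertices is 4-connected exactly when it has no separating triangle.

Call a flip \emph{safe} if it is legal and every separating triangle after the flip was a separating triangle before it.

\begin{lemma}[Mori et al.~\cite{mori}]
\label{lem:flip}
In a triangulation on $n\geq6$ vertices,
\begin{itemize}
\item[(a)] an edge shared by two separating triangles can be flipped safely;
\item[(b)] every separating triangle has an edge that can be flipped safely.
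\end{itemize}
\end{lemma}
\begin{proof}
Let $abc$ be a separating triangle, and let $abx$ and $aby$ be the faces at $ab$. Then $x$ and $y$ lie on opposite sides of $abc$. Hence flipping $ab$ is legal, and $x$ and $y$ have no common neighbours other than $a$, $b$ and possibly $c$. The flip leaves all other faces intact, so a new separating triangle has to use $xy$. As $xya$ and $xyb$ become faces, it can only be $xyc$.

(a) If $abc'$ is a second separating triangle, a new separating triangle would have to equal both $xyc$ and $xyc'$. So there is none.

(b) If flipping $ab$ is not safe, then $x$ and $y$ are both adjacent to $c$. The edges among $a,b,c,x,y$ cut the plane into six regions bounded by triangles. Since $n\geq6$, one of these regions contains a vertex, and it is neither of the faces $abx$ and $aby$. Its boundary is therefore a separating triangle that shares $ac$ or $bc$ with $abc$, and (a) applies to that edge.
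\end{proof}

Thus one flip can remove any one separating triangle, or any two that share an edge. Our aim is to form such pairs so that few triangles are left over.

Call a triangle of $T$ \emph{filled} if its interior contains a vertex. The filled triangles are the separating triangles and the outer triangle. Their interiors are pairwise nested or disjoint (Lemma~\ref{lem:nested}), so they form a tree rooted at the outer triangle. The \emph{children} of $D$ in this tree are the maximal filled triangles whose interiors are properly contained in that of $D$.

The \emph{block} $B_D$ of a filled triangle $D$ consists of $D$ and all vertices and edges in its interior, except those in the interior of a child. Let $k_D$ be the number of vertices of $B_D$ that are not on $D$. The block is a triangulation in which $D$ and its children bound faces, and either $k_D=1$ or $k_D\geq3$ (Lemma~\ref{lem:block}). Each vertex not on the outer triangle is counted by exactly one $k_D$, namely for the smallest triangle $D$ that has it in its interior. Summing over all filled triangles, we get
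\begin{equation}
\label{eq:sum}
\sum_D k_D=n-3.
\end{equation}

\noindent\textbf{Algorithm} \textsc{Pair triangles}

\noindent Visit all filled triangles, children before their parent. When visiting $D$:
\begin{enumerate}
\item While two unpaired children of $D$ share an edge, pair them.
\item If some unpaired child shares an edge with $D$, pair one such child with $D$.
\end{enumerate}

A triangle can only be paired during its own visit or that of its parent. So $D$ is still available in Step~2, and a child that is unpaired after Step~2 stays unpaired. We call such a child \emph{single}, and write $s_D$ for the number of single children of $D$. The outer triangle is not a child, so it never counts as single.

\begin{lemma}
\label{lem:count}
Every filled triangle $D$ satisfies $3+2s_D\leq 3k_D$.
\end{lemma}
\begin{proof}
If $k_D=1$, then $B_D$ is $K_4$, in which any two faces share an edge. Step~1 leaves at most one child unpaired, and Step~2 pairs it with $D$. Hence $s_D=0$, as required.

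Now let $k_D\geq3$. The children left unpaired by Step~1 are edge-disjoint. Moreover, some edge of $D$ lies on no single child: if Step~2 forms a pair, take the edge shared by that pair, and otherwise take any edge of $D$. So the single children use $3s_D$ distinct edges of $B_D$, but not all $3k_D+3$ of them. This gives $s_D\leq k_D$, and therefore $3+2s_D\leq 3+2k_D\leq3k_D$.
\end{proof}

\begin{theorem}
\label{thm:upper}
For $n\geq6$, at most $\lfloor(3n-10)/5\rfloor$ flips are needed to turn any triangulation on $n$ vertices into a 4-connected one.
\end{theorem}
\begin{proof}
Suppose that the algorithm produces $p$ pairs and $s$ single triangles. Every separating triangle of $T$ belongs to one of these $p+s$ groups, which we now treat one at a time. If a group has two members that are separating triangles of the current triangulation, we flip their common edge, using Lemma~\ref{lem:flip}(a). If it has one, we remove that triangle using Lemma~\ref{lem:flip}(b). If it has none, we do nothing. All these flips are safe, so after at most $p+s$ flips no separating triangle remains.

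Let $f$ be the number of filled triangles of $T$. Summing Lemma~\ref{lem:count} over them and using~\eqref{eq:sum} gives
\[
3f+2s\leq 3n-9.
\]
If the outer triangle is paired, then $f=2p+s$ and $p\geq1$. Otherwise $f=2p+s+1$. Either way $3f+2s\geq5(p+s)+1$, and so $5(p+s)\leq3n-10$.
\end{proof}

\section{Lower bound}
\label{sec:lb}

We now show that Theorem~\ref{thm:upper} cannot be improved for any $n$. Operation~A below is the recursive step of Bose et al.~\cite{bose}, which handles multiples of 5. We add Operation~B to reach the other values. To \emph{stack} a face is to insert a new vertex in it, joined to its three corners.

\begin{theorem}
\label{thm:lower}
For every $n\geq6$, some triangulation on $n$ vertices cannot be made 4-connected with fewer than $\lfloor(3n-10)/5\rfloor$ flips.
\end{theorem}
\begin{proof}
A separating triangle stays separating until one of its own edges is flipped. It is therefore enough to construct a triangulation with a family $\mathcal F$ of $\lfloor(3n-10)/5\rfloor$ edge-disjoint separating triangles.

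Start from the triangulation on five vertices, and let $\mathcal F$ consist of its separating triangle. Let $abc$ be a member of $\mathcal F$ with exactly one vertex $v$ in its interior. All triangles through $v$ are faces, so no member of $\mathcal F$ uses an edge at $v$. We can apply either of two operations.
\begin{itemize}
\item[A.] Replace $v$ by a triangle $a'b'c'$, joining $a'$ to $b$ and $c$, $b'$ to $a$ and $c$, and $c'$ to $a$ and $b$. Stack $ab'c'$, $a'bc'$ and $a'b'c$, and add these three triangles to $\mathcal F$. The number of vertices grows by five.
\item[B.] Stack $abv$ with a new vertex $w$. Then stack $avw$ and add this triangle to $\mathcal F$. The number of vertices grows by two.
\end{itemize}
After either operation, the members of $\mathcal F$ are still separating and edge-disjoint. Each new member has exactly one vertex in its interior, so the process can continue.

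Write $n=5q+r$ with $0\leq r\leq4$. Apply Operation~A $q-1$ times and Operation~B $\lfloor r/2\rfloor$ times, and stack one more face if $r$ is odd. The result has $n$ vertices. Since $\lfloor r/2\rfloor=\lfloor3r/5\rfloor$ for $0\leq r\leq4$, we have
\[
|\mathcal F|=1+3(q-1)+\lfloor3r/5\rfloor=\lfloor(3n-10)/5\rfloor.\qedhere
\]
\end{proof}

\section{Lemmas and proofs}
\label{sec:lemmas}

For completeness, we prove the two standard properties of the 4-block tree that were used in Section~\ref{sec:ub}.

\begin{lemma}
\label{lem:nested}
The interiors of two distinct triangles $C$ and $D$ of $T$ are nested or disjoint.
\end{lemma}
\begin{proof}
The vertices of $C$ that are not on $D$ are pairwise adjacent, so they all lie on one side of $D$. As $T$ is simple, each edge of $C$ either belongs to $D$ or ends at one of these vertices. If their side is the interior of $D$, then $C$ lies in the closed disk bounded by $D$, and the interiors are nested. Otherwise $C$ avoids the interior of $D$. Being connected, that region then lies entirely inside or entirely outside $C$.
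\end{proof}

\begin{lemma}
\label{lem:block}
For every filled triangle $D$, the block $B_D$ is a triangulation in which $D$ and its children bound faces. Moreover, $k_D=1$ or $k_D\geq3$.
\end{lemma}
\begin{proof}
The triangle $D$ and everything in its interior form a triangulation with outer triangle $D$. The children of $D$ have disjoint interiors, and emptying a child merges the faces inside it into one triangular face. This proves the first claim.

If $k_D=0$, the interior of $D$ is a face of $B_D$. It is then a face of $T$ or the interior of a child of $D$, and both are impossible. If $k_D=2$, then $B_D$ has five vertices and nine edges, so it is $K_5$ minus an edge $xy$. The other three vertices form a triangle $C$ with $x$ and $y$ on opposite sides, say with $x$ inside. Then $C$ is filled and differs from $D$, so it is a descendant of $D$. Hence $x$ is in the interior of a child of $D$, which contradicts $x\in B_D$.
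\end{proof}

\section{Conclusions and future work}
\label{sec:conclusions}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the worst-case number of flips needed to reach a 4-connected triangulation is exactly $\lfloor(3n-10)/5\rfloor$ for every $n\geq6$. The proof also explains the shape of the lower bound construction. Lemma~\ref{lem:count} holds with equality only for $K_4$ and for a six-vertex block with three single children, and these are the blocks that Operation~A creates.

The same question remains open when the target is a Hamiltonian triangulation. There the best bounds we know are $(n-8)/3$ from below, for infinitely many $n$, and $\lfloor(n-3)/2\rfloor$ from above~\cite{cardinal}. Some separating triangles may be left in place in that problem. Can a block-by-block count take advantage of this and narrow the gap?

\end{document}
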